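\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\C}{\mathrm C}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\NSH}{\mathtt{NSH}}
\newcommand{\NS}{\mathtt{N}\mathcal S_*}
\newcommand{\NSp}{\mathtt{NSp}}
\newcommand{\hNSp}{\mathtt{hNSp}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\Csep}{\mathtt{SC}^*}
\newcommand{\hosc}{\mathtt{HoSC}^*}
\newcommand{\Calg}{\mathtt{C^*Alg}}
\newcommand{\CSp}{\mathtt{C^*Sp}}
\newcommand{\st}{\mathsf{stab}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
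\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ho}{Ho}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Noncommutative spectra are sequences of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mahanta embedded the opposite of the noncommutative stable homotopy category $\NSH$ in the homotopy category of a presentable stable $\infty$-category $\NSp$, whose objects are formal colimits. We show that the formal colimits are unnecessary. Sequential spectra of possibly nonseparable $C^*$-algebras form a stable category of fibrant objects whose localization is $\NSp^\op$, and $\NSH^\op$ is exactly the subcategory of compact objects of $\hNSp$. Likewise, the $\infty$-category of pointed noncommutative spaces is opposite to a localization of the category of $C^*$-algebras itself. Both equivalences hold for objects smaller than the first measurable cardinal, and this bound is sharp. In particular they hold for all objects if and only if there is no measurable cardinal. We also prove that no Quillen model structure on a category of $C^*$-algebras has $\NSH$, or the ordinary homotopy category of separable $C^*$-algebras, canonically embedded in its homotopy category.
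\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\begin{center}
{\bf Introduction}
\end{center}

If one omits the compact operators from the definition of Connes--Higson $\mathrm E$-theory and inverts the suspension instead, one obtains the noncommutative stable homotopy category $\NSH$. Thom showed that it is triangulated and that it receives the universal triangulated homology theory on separable $C^*$-algebras \cite{Thom}. Answering a question of Thom, Mahanta proved that $\NSH$ is topological \cite{Mah}. To do so he adjoined formal filtered colimits to the opposite of the $\infty$-category of separable $C^*$-algebras, which gives the $\infty$-category $\NS$ of pointed noncommutative spaces. Stabilizing and localizing, he obtained the $\infty$-category $\NSp$ of noncommutative spectra, and he constructed a fully faithful exact functor $\NSH^\op\to\hNSp$.

The passage to formal objects has been regarded as unavoidable. Andersen--Grodal observed that the $C^*$-suspension has no adjoint up to homotopy, the basic reason being that $\Omega S^1\simeq\ZZ$ is not compact \cite{AG}. Accordingly, the answers to Hovey's request for a model category of $C^*$-algebras \cite[Problem 8.4]{Hov} that capture ordinary homotopy enlarge the category. {\O}stv{\ae}r uses cubical presheaves \cite{Ost}. Barnea--Joachim--Mahanta use projective systems of separable $C^*$-algebras, and they thereby obtain models for $\NS$ and $\NSp$ \cite{BJM}. Theirs is the closest earlier result to ours. Without enlargement one has the categories of fibrant objects studied by Uuye \cite{Uuye}, which recover $\NSH$ after the suspension is formally inverted.

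We show that $C^*$-algebras already account for all of $\NS$ and $\NSp$, provided that nonseparable algebras are tested by their homomorphisms into separable ones. Call $A'\to A$ a \emph{singular equivalence} if $\Map(A,B)\to\Map(A',B)$ is a weak equivalence for every separable $B$. Between separable algebras these are just the homotopy equivalences. A \emph{$C^*$-spectrum} is a sequence of $C^*$-algebras with homomorphisms $A_{n+1}\to\C_0((0,1),A_n)$, and there is a corresponding notion of stable equivalence. We prove that both categories are categories of fibrant objects and that
\[
\Calg[\text{singular equivalences}^{-1}]\simeq\NS^\op,\qquad
\CSp[\text{stable equivalences}^{-1}]\simeq\NSp^\op
\]
as $\infty$-categories (Theorems \ref{unstable} and \ref{main}). Moreover, $\NSH^\op$ is precisely the category of compact objects of $\hNSp$. This identifies both the target and the image of Mahanta's embedding in terms of $C^*$-algebras; its full faithfulness is an input to our proof. If a measurable cardinal exists, then both sides of the two equivalences must be restricted to objects smaller than the first one, and Theorem \ref{meas} shows that this restriction cannot be relaxed.

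One would like to go further and place $\NSH$ inside the homotopy category of a Quillen model structure on $C^*$-algebras themselves. The first equivalence above removes the obstruction of Andersen--Grodal, since the suspension does have an adjoint in that localization. Nevertheless we prove that no such model structure exists, whatever weak equivalences one chooses between nonseparable algebras (Theorem \ref{nogo}). The same holds with the ordinary homotopy category in place of $\NSH$.

The appearance of measurable cardinals has a commutative precedent. Keesling--Rudyak used Stone--\v Cech compactifications to realize every group of nonmeasurable size as the fundamental group of a compact Hausdorff space \cite{KR}. Prze\'zdziecki proved that all groups are so realized if and only if there is no measurable cardinal \cite{Prz}. We owe to these papers the ideas that paths do not reach a Stone--\v Cech remainder and that countably complete ultrafilters obstruct realization. Here we have to realize morphisms and their higher homotopies as well as objects. The abstract tool for this is Cisinski's approximation theorem \cite{Cis}. The concrete tool is the mapping cone of the quotient map onto a corona algebra. The following notation is used throughout:

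\begin{enumerate}
\item $\Csep$, $\hosc$, $\Csep_\infty$: separable $C^*$-algebras, their homotopy category and their $\infty$-category.
\item $\Calg$, $\CSp$: the categories of moderate $C^*$-algebras and moderate $C^*$-spectra.
\item $\Sing(A)$: the noncommutative space of a $C^*$-algebra $A$.
\item $\Phi(A)$: the noncommutative spectrum of a $C^*$-spectrum $A$.
\end{enumerate}

In Section \ref{sec1} we recall Mahanta's theorem and determine the image of his functor. Section \ref{sec2} contains the two equivalences. In Section \ref{sec3} we prove the two negative results.

\vspace{2mm}
\noindent
{\bf Notation and conventions:} $C^*$-algebras need not be unital or separable, ideals are closed and two-sided, and homomorphisms are $*$-homomorphisms. We use $\infty$-categories as in \cite{HTT,HA}. The shift in a stable $\infty$-category is written $[1]$.

Let $\fm$ be the least measurable cardinal, and put $\fm=\infty$ if there is none. If $\fm$ exists, it is strongly inaccessible. A set of cardinality less than $\fm$ carries no countably complete free ultrafilter \cite[Chapter 10]{Jech}. We call a set or a $C^*$-algebra \emph{moderate} if its cardinality is less than $\fm$. An object $Y$ of $\NS$ or $\NSp$ is \emph{moderate} if it is $\fm$-compact. Equivalently, $\Map(X,Y)$ is essentially $\fm$-small for every compact $X$. Moderate objects are closed under moderate colimits and finite limits, and they span full subcategories $\NS^\fm$ and $\NSp^\fm$. If there is no measurable cardinal, then everything is moderate.

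\section{The image of $\NSH$ in noncommutative spectra}\label{sec1}

Write $\Sigma A=\C_0((0,1),A)$, and write $\C(f)$ for the mapping cone of a homomorphism $f$. The category $\NSH$ is the Verdier localization of the Spanier--Whitehead category $\hosc[\Sigma^{-1}]$ at the maps $\ker(f)\to\C(f)$, where $f$ runs through the surjections in $\Csep$. Its objects are pairs $(B,n)$ with $B\in\Csep$ and $n\in\ZZ$. It is tensor triangulated under the maximal tensor product, its morphisms can be computed by asymptotic homomorphisms, and $\NSH(\CC,\CC)\cong\ZZ$; see \cite{Thom} and \cite[Sections 1 and 3]{Mah}.

The $\infty$-category $\Csep_\infty$ has finite limits. We regard $\NS=\Ind((\Csep_\infty)^\op)$ as the $\infty$-category of functors from $\Csep_\infty$ to spaces that preserve finite limits. The Yoneda embedding $j(B)=\Map(B,-)$ sends finite limits to finite colimits, and its values are compact generators. The $\infty$-category $\NSp$ is an exact accessible localization of $\Sp(\NS)$, which we view as a full subcategory. Let $\Sigma^\infty_S:\NS\to\NSp$ be the resulting left adjoint, and put $\st=\Sigma^\infty_S\circ j$.

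\begin{thm}[Mahanta {\cite[Lemma 2.22 and Theorem 2.26]{Mah}}]\label{mahanta}
The objects $\st(B)[n]$ are compact generators of $\NSp$, and $(B,n)\mapsto\st(B)[n]$ is a fully faithful exact functor $\NSH^\op\to\hNSp$.
\end{thm}

\noindent
The image is found by an Eilenberg swindle, in the spirit of Thomason's classification of dense subcategories \cite{Tho}.

\begin{prop}\label{compact}
The essential image of $\NSH^\op$ consists of all compact objects of $\hNSp$. In particular $\NSH$ is idempotent complete.
\end{prop}

\begin{proof}
Let $\cT$ be the essential image and $\cT'$ the category of compact objects. Since $\cT$ is a triangulated subcategory of compact generators, $\cT'$ is its idempotent completion \cite[Lemma 2.2]{Nee}. If $Y\in\cT'$ and $Y\oplus Y'\in\cT$, then the cone of the idempotent $0\oplus\id_{Y'}$ is $Y\oplus Y[1]$. Hence $Y\oplus Y[1]\in\cT$ for all $Y\in\cT'$.

Tensoring with $c_0(\NN)$ is an additive endofunctor $c$ of $\cT$. Since $c_0(\NN)\cong\CC\oplus c_0(\NN)$, there is a natural isomorphism $c\cong\id\oplus c$. Both extend to $\cT'$. Given $X\in\cT'$, put $V=cX\oplus(cX)[1]$. Then $V\in\cT$ and $X\oplus V\cong V$. So $X$, being the cone of the inclusion $V\to X\oplus V$, lies in $\cT$.
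\end{proof}

\section{Noncommutative spaces and spectra from $C^*$-algebras}\label{sec2}

\subsection{The singular noncommutative space of a $C^*$-algebra}
For arbitrary $C^*$-algebras let $\Map(A,B)$ be the Kan complex with $n$-simplices $\Hom(A,\C(\Delta^n,B))$. These complexes make all $C^*$-algebras into an $\infty$-category containing $\Csep_\infty$. The pullback of $A\xrightarrow{f}D\xleftarrow{g}B$ in this $\infty$-category is
\[
P(f,g)=\{(a,\gamma,b)\in A\times\C([0,1],D)\times B : \gamma(0)=f(a),\ \gamma(1)=g(b)\}.
\]
A homomorphism $g$ is a \emph{Schochet fibration} if $\Map(E,g)$ is a Kan fibration for every $E$. In that case $A\times_DB\to P(f,g)$ is a homotopy equivalence. Homotopy equivalences and Schochet fibrations make $C^*$-algebras into a category of fibrant objects in the sense of Brown \cite{Bro}, with path objects $\C([0,1],A)$. The functor $\Sigma$ preserves pullbacks and Schochet fibrations. For these facts see \cite[Section 2]{Uuye}.

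\begin{defn}
For a $C^*$-algebra $A$ let $\Sing(A)\in\NS$ be the restriction of $\Map(A,-)$ to $\Csep_\infty$. A homomorphism is a \emph{singular equivalence} if $\Sing$ inverts it.
\end{defn}

The functor $\Sing$ is contravariant and extends $j$. A simplex of $\Sing(A)(B)$ is a homomorphism from $A$ to a separable algebra. Therefore
\begin{equation}\label{sepquot}
\Sing(A)\simeq\colim_I\, j(A/I),
\end{equation}
where $I$ runs through the directed set of ideals with separable quotient. In particular $\Sing(A)$ is moderate if $A$ is.

\begin{lem}\label{exact}
The functor $\Sing$ sends $0$ to a zero object and sends $P(f,g)$ to the pushout of $\Sing(A)\leftarrow\Sing(D)\to\Sing(B)$. Hence it sends pullbacks along Schochet fibrations to pushouts and mapping cones to cofibers, and $\Sing(\Sigma A)\simeq\Sigma\Sing(A)$ naturally.
\end{lem}

\begin{proof}
Put $P=P(f,g)$. Consider triples $\lambda=(I,K,J)$ of ideals in $A$, $D$, $B$ with separable quotients, such that $f(I)\subset K$ and $g(J)\subset K$. They form a directed set, and its projection to each coordinate is cofinal. Let $P_\lambda$ be the algebra $P$ formed from $A/I\to D/K\leftarrow B/J$; it is a quotient of $P$. By \eqref{sepquot} the pushout in question is $\colim_\lambda j(P_\lambda)$. This is the subfunctor $M\subset\Map(P,-)$ of simplices that factor through some $P_\lambda$.

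Let $\rho:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Reparametrizing $\gamma$ by $(1-\tau)\id+\tau\rho$ gives a homotopy $s_\tau:P\to P$ with $s_0=\id$. It descends to every $P_\lambda$, so precomposition with it preserves $M$. It therefore suffices to show that $\varphi s_1$ factors through some $P_\lambda$ whenever $\varphi:P\to E$ is a surjection onto a separable algebra.

Let $P_1,P_2,P_3$ be the quotients of $P$ obtained by restricting to the three closed thirds of $[0,1]$, where $P_1$ retains $a$ and $P_3$ retains $b$. Their kernels satisfy $N_1N_2N_3=0$. Put $E_k=E/\varphi(N_k)$. The intersection of finitely many ideals equals their product, so $E\to E_1\times E_2\times E_3$ is injective. Constant paths give homomorphisms
\[
A\to P_1\to E_1,\qquad D\to P_2\to E_2,\qquad B\to P_3\to E_3.
\]
Choose $\lambda=(I,K,J)$ with $I$, $K$, $J$ contained in their respective kernels. The map $P_2\to E_2$ then kills $\C([\frac13,\frac23],K)$, which is the ideal generated by the constant paths in $K$. If $x\in\ker(P\to P_\lambda)$, then $s_1(x)$ is a constant in $I$ on the first third, is $K$-valued on the second, and is a constant in $J$ on the third. So $\varphi s_1(x)=0$.
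\end{proof}

\subsection{Infinite colimits and corona algebras}
Call a locally compact Hausdorff space $U$ \emph{admissible} if for every closed noncompact subset $S$ there is a continuous function $U\to[0,\infty)$ that is unbounded on $S$. Discrete spaces and $[0,\infty)$ are admissible.

\begin{defn}
A \emph{section algebra} over $U$ is a $C^*$-subalgebra $A$ of a bounded product $\prod_{u\in U}A_u$ with the following property: an element $a$ of the product lies in $A$ if and only if $\phi a\in A$ for all $\phi\in\C_c(U)$.

For open $O\subset U$ let $A(O)$ be the closed linear span of $\C_c(O)A$, which is an ideal. For compact $K\subset U$ let $I_K$ be the ideal of elements vanishing on $K$, and put $A|_K=A/I_K$. Finally let $\widehat A$ be the mapping cone of $A\to A/A(U)$.
\end{defn}

A homomorphism between section algebras over $U$ and $U'$ that maps $A(U)$ into $A'(U')$ induces a homomorphism $\widehat A\to\widehat{A'}$.

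\begin{prop}\label{corona}
If $A$ is a section algebra over an admissible space $U$, then the homomorphisms $\widehat A\to A\to A|_K$ induce an equivalence
\[
\colim_K\,\Sing(A|_K)\xrightarrow{\ \sim\ }\Sing(\widehat A).
\]
\end{prop}

\begin{proof}
Let $\pi:A\to E$ be a homomorphism with $E$ separable. Let $V$ be the union of all open sets $O$ with $\pi(A(O))=0$. A partition of unity shows that $\pi(A(V))=0$. We claim that $S=U\setminus V$ is compact.

If it is not, choose a continuous $h\geq0$ and points $s_n\in S$ with $h(s_{n+1})>h(s_n)+2$. The open sets $O_n=\{|h-h(s_n)|<1\}$ are disjoint, and each compact set meets only finitely many of them. As $\pi(A(O_n))\ne0$, there are $x_n\in A(O_n)$ with $\|x_n\|=\|\pi(x_n)\|=1$. For every $T\subset\NN$ the pointwise sum $x_T=\sum_{n\in T}x_n$ lies in $A$. If $n$ belongs to exactly one of $T$ and $T'$, then $(x_T-x_{T'})x_n^*=\pm x_nx_n^*$, and so $\|\pi(x_T)-\pi(x_{T'})\|\geq1$. This contradicts the separability of $E$ and proves the claim.

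Choose $\psi\in\C_c(U)$ equal to $1$ near $S$, and let $K$ be its support. If $x\in I_K\cap A(U)$, then $x=(1-\psi)x\in A(V)$, so $\pi(x)=0$. Consequently
\[
\Sing(A)\simeq\colim_K\,\Sing\bigl(A/(I_K\cap A(U))\bigr).
\]
We have $I_K+A(U)=A$ for every compact $K$, as one sees by writing $a=(1-\phi)a+\phi a$ with $\phi\in\C_c(U)$ equal to $1$ on $K$. Hence $A/(I_K\cap A(U))\cong A|_K\times A/A(U)$. By Lemma \ref{exact},
\[
\Sing(A)\simeq\Bigl(\colim_K\,\Sing(A|_K)\Bigr)\amalg\Sing(A/A(U)),
\]
and $\Sing(\widehat A)$ is the cofiber of the inclusion of the second summand.
\end{proof}

\begin{ex}\label{sums}
The product of a family $(B_i)_{i\in I}$ is a section algebra over the discrete space $I$. Let $Z(B_i)$ be the mapping cone of $\prod_iB_i\to\prod_iB_i/\bigoplus_iB_i$. The projections $Z(B_i)\to B_i$ give an equivalence
\[
\coprod_i\Sing(B_i)\simeq\Sing(Z(B_i)),
\]
natural in the family. For instance, the mapping cone of $\ell^\infty\to\ell^\infty/c_0$ represents the countably infinite discrete pointed space.
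\end{ex}

\begin{lem}\label{telescope}
For every tower $X_0\xleftarrow{p}X_1\xleftarrow{p}\cdots$ of moderate $C^*$-algebras there is a homomorphism $X\to X_0$, with $X$ moderate, such that $\Sing(X)\simeq\colim_n\Sing(X_n)$ under $\Sing(X_0)$.
\end{lem}

\begin{proof}
Let $A$ consist of the bounded functions $a$ on $[0,\infty)$ that restrict to continuous maps $[n,n+1)\to X_n$ and satisfy $\lim_{t\uparrow n+1}a(t)=p(a(n+1))$. This is a section algebra. Define $c_n:X_n\to A|_{[0,n]}$ by letting $c_n(x)$ be $p^{n-k}(x)$ on $[k,k+1)\cap[0,n]$. The maps $c_n$ form a morphism of towers, and $c_0$ is the identity. Each $c_n$ is homotopy inverse to evaluation at $n$, by sliding along the interval. Take $X=\widehat A$ and apply Proposition \ref{corona}.
\end{proof}

Realizing a coproduct is not enough, because we also have to realize maps out of it. A family of homomorphisms $X\to B_i$ need not lift to $Z(B_i)$. The next lemma repairs this, and it is the step that requires the absence of countably complete ultrafilters.

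\begin{lem}\label{attach}
Let $g_i:X\to B_i$, $i\in I$, be a nonempty moderate family of homomorphisms of moderate $C^*$-algebras. There are a moderate algebra $N$, a singular equivalence $e:N\to X$, and a homomorphism $N\to Z(B_i)$ whose composite with the $i$-th projection is homotopic to $g_ie$ for every $i$.
\end{lem}

\begin{proof}
Let $\Gamma=(\beta I\times[0,1])/(\beta I\times\{1\})$ be the cone on the Stone--\v Cech compactification of $I$. Let $\Lambda$ be the open subset obtained by removing $(\beta I\setminus I)\times\{0\}$.

We check that $\Lambda$ is admissible. The closure in $\Gamma$ of a closed noncompact subset $S\subset\Lambda$ contains a point $(u,0)$, where $u$ is a free ultrafilter. Since $u$ is not countably complete, there is a partition $I=\coprod_{n\geq1}I_n$ with no $I_n$ in $u$. The function equal to $1/n$ on $I_n$ extends to $w:\beta I\to[0,1]$ with $w(u)=0$. Then
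\[
(v,t)\longmapsto\bigl(t+(1-t)w(v)\bigr)^{-1}
\]
is continuous on $\Lambda$ and unbounded on $S$.

Let $A=\C_b(\Lambda,X)$ and $N=\widehat A$, and let $e:N\to A\to X$ be evaluation at the apex. These algebras are moderate. If $K\subset\Lambda$ is compact and nonempty, then the union of the segments joining its points to the apex is a compact contractible subset of $\Lambda$. For such a union $K'$, evaluation at the apex is a homotopy equivalence $A|_{K'}=\C(K',X)\to X$. By Proposition \ref{corona}, $e$ is a singular equivalence.

The points $(i,0)$ form a closed discrete subset of $\Lambda$. So the homomorphism $A\to\prod_iB_i$ given by $a\mapsto(g_i(a(i,0)))_i$ maps $A(\Lambda)=\C_0(\Lambda,X)$ into $\bigoplus_iB_i$. It therefore induces $N\to Z(B_i)$. Evaluation at $(i,t)$, for $0\le t\le1$, provides the required homotopies.
\end{proof}

\subsection{Pointed noncommutative spaces}

\begin{prop}\label{realize}
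Let $A$ be a moderate $C^*$-algebra, let $Y\in\NS^\fm$, and let $\Sing(A)\to Y$ be a morphism. There is a Schochet fibration $A'\to A$, with $A'$ moderate, such that $\Sing(A')\simeq Y$ under $\Sing(A)$.
\end{prop}

\begin{proof}
For separable $B$ and $k\geq0$, the restriction $\C(\Delta^k,B)\to\C(\partial\Delta^k,B)$ is sent by $j$ to
\begin{equation}\label{cell}
\partial\Delta^k_+\wedge j(B)\longrightarrow\Delta^k_+\wedge j(B).
\end{equation}
We run the small object argument with these maps. Put $Y^0=\Sing(A)$. Given $Y^n\to Y$, form $Y^{n+1}\to Y$ by attaching one cell \eqref{cell} for every homotopy class of squares from \eqref{cell} to $Y^n\to Y$. Here $B$ runs through a set of representatives of the separable algebras. By induction the set of cells and the object $Y^{n+1}$ are moderate. The domains in \eqref{cell} are compact, so $\colim_nY^n\to Y$ has the lifting property against all these maps. It is thus an equivalence on every $\Map(j(B),-)$, and hence an equivalence.

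Suppose that $Y^n\simeq\Sing(X_n)$ with $X_n$ moderate, starting from $X_0=A$. By Yoneda's lemma the attaching maps of $Y^{n+1}$ are represented by homomorphisms $g_i:X_n\to\C(\partial\Delta^{k_i},B_i)$. Apply Lemma \ref{attach} to them, and let $X_{n+1}$ be the homotopy pullback of
\[
N\longrightarrow Z\bigl(\C(\partial\Delta^{k_i},B_i)\bigr)\longleftarrow Z\bigl(\C(\Delta^{k_i},B_i)\bigr).
\]
By Example \ref{sums}, $\Sing$ sends the right arrow to the coproduct of the cells. It sends the left arrow to the attaching map, under the equivalence $\Sing(e)$, because a map out of a coproduct is determined up to homotopy by its components. By Lemma \ref{exact}, the composite $X_{n+1}\to N\to X_n$ therefore realizes $Y^n\to Y^{n+1}$.

A sequential diagram in an $\infty$-category is determined by its consecutive arrows. So Lemma \ref{telescope} gives $X\to A$ with $\Sing(X)\simeq Y$ under $\Sing(A)$. Finally factor $X\to A$ as a homotopy equivalence followed by a Schochet fibration.
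\end{proof}

The following is a form of Cisinski's approximation theorem \cite[Section 7.6]{Cis}. We include the short argument.

\begin{lem}\label{approx}
Let $\cA$ be a category of fibrant objects with weak equivalences $W$, and let $\cB$ be an $\infty$-category with finite limits. Let $F:\cA\to\cB$ preserve the final object and send pullbacks along fibrations to pullbacks. Assume that
\begin{enumerate}
\item $W$ is the class of morphisms inverted by $F$;
\item every morphism $Y\to F(A)$ is equivalent over $F(A)$ to the image of a morphism $A'\to A$.
\end{enumerate}
Then $F$ induces an equivalence $\cA[W^{-1}]\simeq\cB$.
\end{lem}

\begin{proof}
By \cite[Section 7.5]{Cis}, $\cA[W^{-1}]$ has finite limits and the induced functor preserves them. Every morphism of $\cA[W^{-1}]$ is a fraction \cite{Bro}, so this functor is conservative by (1). It is essentially surjective by (2), applied to the final object.

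Consider $X\to E'\leftarrow E$ in $\cA[W^{-1}]$, and a lift of $F(X)\to F(E')$ to $F(E)$. Such a lift is a section of $F(X\times_{E'}E)\to F(X)$. By (2) it is equivalent to the image of some $X'\to X\times_{E'}E$. The composite $X'\to X$ is inverted by $F$ and hence is an equivalence. So the lift comes, up to homotopy, from a lift in $\cA[W^{-1}]$. Apply this to the maps of cotensors $D^{\Delta^k}\to D^{\partial\Delta^k}$, $k\geq0$. It follows that $\Map(X,D)\to\Map(F(X),F(D))$ is an equivalence for all $X$ and $D$.
\end{proof}

\begin{thm}\label{unstable}
The category $\Calg$ of moderate $C^*$-algebras, with the Schochet fibrations and the class $W$ of singular equivalences, is a category of fibrant objects. The functor $\Sing$ induces an equivalence of $\infty$-categories
\[
\Calg[W^{-1}]\simeq(\NS^\fm)^\op.
\]
\end{thm}

\begin{proof}
The class $W$ contains the homotopy equivalences and has the two-out-of-three property. By Lemma \ref{exact}, a pullback of a Schochet fibration in $W$ is again in $W$. The other axioms concern only fibrations and path objects, which are unchanged. The equivalence follows from Lemmas \ref{exact} and \ref{approx} and Proposition \ref{realize}.
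\end{proof}

\begin{rem}\label{adjoint}
Since $\NS^\fm$ has finite limits and colimits, $\Sigma$ has a left adjoint on $\Calg[W^{-1}]$. Thus the loop space of a compact noncommutative space is represented by a $C^*$-algebra. This should be compared with \cite[Remark 2.5]{Mah}, where pro-$C^*$-algebras are invoked for this purpose.
\end{rem}

\subsection{Noncommutative spectra}
The next definition is the Gel'fand dual of that of a sequential spectrum in topology.

\begin{defn}
A \emph{$C^*$-spectrum} $A$ is a sequence of $C^*$-algebras $A_n$, $n\geq0$, together with homomorphisms $\sigma_n:A_{n+1}\to\Sigma A_n$. Morphisms are sequences of homomorphisms that commute with the $\sigma_n$. A morphism is a \emph{fibration} if it is a Schochet fibration at each level. We call $A$ moderate if all $A_n$ are moderate. The \emph{suspension spectrum} $\Sigma^\bullet B$ of a $C^*$-algebra $B$ has levels $\Sigma^nB$ and identity structure maps.
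\end{defn}

Let $L_n=\Sigma^\infty_S[-n]:\NS\to\NSp$. Its right adjoint sends a noncommutative spectrum $Y$ to its $n$-th space $Y_n$. The equivalences $Y_n\simeq\Omega Y_{n+1}$ correspond to equivalences $L_n\simeq L_{n+1}\Sigma$. Put $G_n=L_n\circ\Sing$. For a $C^*$-spectrum $A$ we obtain natural maps
\[
G_n(A_n)\simeq G_{n+1}(\Sigma A_n)\longrightarrow G_{n+1}(A_{n+1}),
\]
and we define
\[
\Phi(A)=\colim_n\,G_n(A_n)\in\NSp.
\]
Thus $\Phi(\Sigma^\bullet B)\simeq\Sigma^\infty_S\Sing(B)$. A morphism of $C^*$-spectra is a \emph{stable equivalence} if $\Phi$ inverts it. By Theorem \ref{mahanta} and \eqref{sepquot}, this means that it induces isomorphisms on the groups
\[
\hNSp(\st(B)[k],\Phi(A))\cong\colim_n\,\colim_I\,\NSH(A_n/I,\Sigma^{n+k}B)
\]
for all separable $B$ and all $k\in\ZZ$. Here $I$ runs through the ideals of $A_n$ with separable quotient. So stable equivalences can be recognized using asymptotic homomorphisms alone.

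\begin{thm}\label{main}
Let $W$ be the class of stable equivalences in the category $\CSp$ of moderate $C^*$-spectra.
\begin{enumerate}
\item $\CSp$ is a stable category of fibrant objects, and $\Phi$ induces an equivalence of $\infty$-categories
\[
\CSp[W^{-1}]\simeq(\NSp^\fm)^\op.
\]
\item The functor $\Sigma^\bullet:\Csep\to\CSp$ induces a fully faithful exact functor $\NSH\to\Ho(\CSp)$. Its essential image consists exactly of the $A$ for which $\Phi(A)$ is compact.
\end{enumerate}
\end{thm}

\begin{proof}
Pullbacks and path objects are formed levelwise. By Lemma \ref{exact}, each $G_n$ sends pullbacks along Schochet fibrations to pushouts. Hence $\Phi$ sends pullbacks along fibrations to pushouts. It also inverts levelwise homotopy equivalences. As in Theorem \ref{unstable}, it follows that $\CSp$ is a category of fibrant objects. We verify condition (2) of Lemma \ref{approx}.

Let $u:\Phi(A)\to Y$ be given, with $Y$ moderate. It lifts the sequence $G_n(A_n)$ to $\NSp_{/Y}$, and the spaces $Y_n$ are moderate. We construct inductively Schochet fibrations $q_n:A'_n\to A_n$ and extensions $u'_n:G_n(A'_n)\to Y$ of the given maps $G_n(A_n)\to Y$. We arrange that the adjoints $\Sing(A'_n)\to Y_n$ are equivalences. For $n=0$, apply Proposition \ref{realize} to $\Sing(A_0)\to Y_0$.

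Given $q_n$ and $u'_n$, form the strict pullback
\[
P=\Sigma A'_n\times_{\Sigma A_n}A_{n+1}.
\]
As $\Sigma q_n$ is a Schochet fibration, $G_{n+1}(P)$ is the pushout of
\[
G_n(A'_n)\longleftarrow G_n(A_n)\longrightarrow G_{n+1}(A_{n+1}).
\]
This span lies over $Y$, so we obtain a map $G_{n+1}(P)\to Y$. Apply Proposition \ref{realize} to its adjoint $\Sing(P)\to Y_{n+1}$. The result is a Schochet fibration $A'_{n+1}\to P$ together with $u'_{n+1}$. The two projections from $P$ define the structure map $A'_{n+1}\to\Sigma A'_n$ and the fibration $q_{n+1}$.

We have obtained a morphism of $C^*$-spectra $q:A'\to A$. We have also lifted the ladder $G_n(A_n)\to G_n(A'_n)$ to $\NSp_{/Y}$, one square at a time. Passing to colimits factors $u$ as
\[
\Phi(A)\xrightarrow{\Phi(q)}\Phi(A')\xrightarrow{u'}Y.
\]
Under $\Sing(A'_n)\simeq Y_n$, the map $u'_n$ is the counit $L_nY_n\to Y$. The transition map is $L_{n+1}$ applied to a map $\Sigma Y_n\to Y_{n+1}$, compatibly with the counits. By adjunction this map, with its compatibility, is the canonical one. So for every $Y'\in\NSp$, precomposition with $u'$ is the canonical map
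\[
\Map(Y,Y')\longrightarrow\varprojlim_n\,\Map(Y_n,Y'_n).
\]
This is an equivalence, since $\NSp$ is a full subcategory of $\Sp(\NS)$, and the latter is the limit of the tower of loop functors \cite[Proposition 1.4.2.24]{HA}. Hence $u'$ is an equivalence.

Lemma \ref{approx} now gives the equivalence in (1), and stability follows because $\NSp^\fm$ is stable. Since $\Phi(\Sigma^\bullet B)\simeq\st(B)$ for separable $B$, assertion (2) follows from (1), Theorem \ref{mahanta} and Proposition \ref{compact}.
\end{proof}

\begin{rem}
The proof of (1) applies to any exact localization of $\Sp(\NS)$ whose kernel is generated by compact objects. In particular the $\infty$-categories for $\mathrm{KK}$-theory, $\mathrm E$-theory and connective $\mathrm E$-theory in \cite[Remark 2.29]{Mah} are also localizations of the category of $C^*$-spectra, with the same restriction on size.
\end{rem}

\section{Measurable cardinals and model structures}\label{sec3}

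\subsection{The size restriction is sharp}
The functors $\Sing$ and $\Phi$ are defined on objects of any size. Put $\bS=\st(\CC)$.

\begin{thm}\label{meas}
Suppose that $\fm$ is a measurable cardinal. There is no full subcategory of $C^*$-spectra whose homotopy category is identified by $\Phi$ with the opposite of a full subcategory of $\hNSp$ containing $\bS$ and $\coprod_\fm\bS$. The same holds for $C^*$-algebras, with $\Sing$ and $j(\CC)$ in place of $\Phi$ and $\bS$.
\end{thm}

\begin{proof}
Let $\cU$ be an $\fm$-complete free ultrafilter on a set $I$ of cardinality $\fm$. Every function from $I$ to a moderate set is constant $\cU$-almost everywhere. Put $T(Y)=\hNSp(\bS,Y)$. We construct a natural map
\[
r:T(\Phi(A))^I\longrightarrow T(\Phi(A))
\]
that sends a family which is almost everywhere constant to its constant value.

Fix a moderate set of separable algebras that is closed under $\Sigma$ and contains all isomorphism types. Since $\bS$ is compact, an element of $T(\Phi(A))$ is represented by a quadruple $(n,B,x,f)$, with $B$ in this set, $x\in T(G_n(B))$ and $f:A_n\to B$. Two quadruples represent the same element exactly when they are connected by a finite chain of moves
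\[
(n,B,x,hg)\sim(n,B',h^*x,g),\qquad (n,B,x,f)\sim(n+1,\Sigma B,x,\Sigma f\circ\sigma_n).
\]
Here $h:B'\to B$ is a homomorphism, and we identify $G_n(B)$ with $G_{n+1}(\Sigma B)$.

For a family of quadruples $(n_i,B_i,x_i,f_i)$, the first three entries are almost everywhere equal to some $(n,B,x)$. Let $f(a)$ be the value that $f_i(a)$ takes almost everywhere. Then $f$ is a homomorphism, and we let $r$ assign the class of $(n,B,x,f)$. The formation of $f$ commutes with both moves. In a family of chains of moves, all data other than the homomorphisms out of the $A_n$ range over a moderate set, so they are constant almost everywhere. Hence $r$ is well defined. It is natural in $A$ and has the stated property.

The source and target of $r$ invert stable equivalences, so $r$ is natural on the homotopy category. If the identification in the theorem existed, $r$ would therefore be natural for all maps $\varphi:\coprod_I\bS\to\bS$. We have $T(\coprod_I\bS)=\bigoplus_I\ZZ$, with basis $(e_i)$. Put $z=r((e_i)_{i\in I})$. Naturality says that $\varphi(z)$ is the value that $\varphi(e_i)$ takes almost everywhere. The coordinate projections give $z=0$, whereas the fold map gives $\varphi(z)=1$. This is a contradiction.

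For $C^*$-algebras, restrict $r$ to suspension spectra. The projections and the fold map $\coprod_Ij(\CC)\to j(\CC)$ exist in $\NS$, so the same argument applies.
\end{proof}

\begin{cor}
The following are equivalent:
\begin{enumerate}
\item There is no measurable cardinal.
\item $\Sing$ exhibits $\NS^\op$ as a localization of the category of all $C^*$-algebras.
\item $\Phi$ exhibits $\NSp^\op$ as a localization of the category of all $C^*$-spectra.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{unstable}, \ref{main} and \ref{meas}.
\end{proof}

\subsection{No model structure on $C^*$-algebras contains $\NSH$}
Model categories are understood in the original sense of Quillen \cite{Qui}: only finite limits and colimits are required, and factorizations need not be functorial. By Remark \ref{adjoint}, the nonexistence of an adjoint to $\Sigma$ cannot be used once the weak equivalences between nonseparable algebras are left unspecified. Our obstruction is the compactness of character spaces.

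\begin{lem}\label{cpt}
Let $E$ be a fibrant object of a model category $\cK$. Suppose that the functor $\Hom(-,E)$ lifts to compact Hausdorff spaces. Then so does the functor $\Ho(\cK)(-,E)$ on $\Ho(\cK)$.
\end{lem}

\begin{proof}
Let $Q$ be cofibrant, and choose a cylinder object $Q\amalg Q\to Q'\to Q$ whose first map is a cofibration. The homotopy relation on $\Hom(Q,E)$ is the image of the continuous map $\Hom(Q',E)\to\Hom(Q,E)^2$. It is therefore closed, and the quotient $\Ho(\cK)(Q,E)$ is compact Hausdorff. Morphisms of cofibrant objects induce continuous maps. Weak equivalences induce continuous bijections, which are homeomorphisms. The resulting functor thus descends to the homotopy category of the cofibrant objects, which is equivalent to $\Ho(\cK)$.
\end{proof}

\begin{lem}\label{notcpt}
Neither $\NSH(-,\CC)$ nor $\hosc(-,\CC)$ lifts to a functor with values in compact Hausdorff spaces.
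\end{lem}

\begin{proof}
Suppose that $\NSH(-,\CC)$ lifts. The two inclusions $\CC\to\CC^2$ give a continuous bijection $\NSH(\CC^2,\CC)\to\NSH(\CC,\CC)^2$, which is a homeomorphism. The diagonal $\CC\to\CC^2$ then shows that addition on $\NSH(\CC,\CC)\cong\ZZ$ is continuous. A countable compact Hausdorff space has an isolated point. By translation all points are isolated, which contradicts compactness.

Suppose that $\hosc(-,\CC)$ lifts. For a compact metrizable space $X$ we have $\hosc(\C(X),\CC)=\pi_0(X)_+$, where $\pi_0$ denotes path components. This set is discrete whenever it is finite. Let $X$ be the closure of $\{(t,\sin(1/t)):0<t\leq1\}$, which has two path components. Let $Y\subset X$ consist of the points $y_n=(1/(n\pi),0)$, $n\geq1$, and their limit $y$. The inclusion $Y\to X$ shows that $y$ is isolated in $\pi_0(Y)_+=Y_+$. The characteristic functions $Y\to\{0,1\}$ of the $y_n$ show that all the other points are isolated. So $Y_+$ is infinite and discrete, again a contradiction.
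\end{proof}

\begin{thm}\label{nogo}
Let $\cK$ be a full subcategory of the category of all $C^*$-algebras that contains $\Csep$, equipped with any model structure. Then the canonical functor $\Csep\to\Ho(\cK)$ does not factor, up to natural isomorphism, as $\Csep\to\NSH\to\Ho(\cK)$ with the second functor fully faithful. The same is true with $\hosc$ in place of $\NSH$.
\end{thm}

\begin{proof}
Let $B_\ab$ denote the quotient of $B$ by its commutator ideal. Abelianization commutes with $\Sigma$ and with $\C([0,1],-)$. It preserves short exact sequences, because characters of an ideal extend to the ambient algebra. It therefore preserves mapping cones and the maps $\ker(f)\to\C(f)$. So it induces endofunctors of $\hosc$ and of $\NSH$.

Suppose that a factorization exists. We show that $\CC$ is fibrant. Choose a trivial cofibration $i:\CC\to R$ with $R$ fibrant, and put $p=i(1)$. Let $B\subset R$ be a separable subalgebra containing $p$. Since $i$ is invertible in $\Ho(\cK)$, the map $\CC\to B$ has a left inverse there. By full faithfulness it has a left inverse in $\NSH$, respectively in $\hosc$. Hence so does $\CC\to B_\ab$. As $\CC$ is not a zero object, $p$ has nonzero image in $B_\ab$. Thus $B$ has a character $\chi_B$ with $\chi_B(p)=1$.

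Choose an ultrafilter on the directed set of these subalgebras that contains all tails, and put $\chi(x)=\lim_B\chi_B(x)$ for $x\in R$. This is a homomorphism $R\to\CC$ with $\chi i=\id$. So $\CC$ is a retract of $R$, and it is fibrant.

For every $C^*$-algebra $A$, the set $\Hom(A,\CC)$ is compact Hausdorff under pointwise convergence, naturally in $A$. Lemma \ref{cpt} applies with $E=\CC$. Restricting its conclusion along the fully faithful functor contradicts Lemma \ref{notcpt}.
\end{proof}

In particular, the singular equivalences are not the weak equivalences of any model structure on $\Calg$, although $\Calg[W^{-1}]$ has all moderate limits and colimits. For $C^*$-spectra we have a weaker statement.

\begin{cor}
There is no model structure on $\CSp$ whose weak equivalences are the stable equivalences and in which $\Sigma^\bullet\CC$ is fibrant. In particular the fibration structure of Theorem \ref{main} does not extend to a model structure.
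\end{cor}

\begin{proof}
We have $\Hom(A,\Sigma^\bullet\CC)=\Hom(A_0,\CC)$, which is naturally compact Hausdorff. Lemma \ref{cpt} and Theorem \ref{main}(2) would then contradict Lemma \ref{notcpt}.
\end{proof}

\begin{rem}
We do not know whether $\CSp$ has a model structure with the same weak equivalences in which $\Sigma^\bullet\CC$ is not fibrant.
\end{rem}

\end{document}
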